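# Structure-preserving discretizations without mesh grading: Stability of THB-spline and finite element de Rham complexes under arbitrary level jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The analysis of locally refined discretizations usually assumes a graded mesh: a bounded admissibility class for Truncated Hierarchical B-splines (THB-splines), or a bounded depth of hanging nodes for finite elements. This paper determines when the discrete de Rham complex is stable without that assumption. We treat THB-splines on the $\boldsymbol q$-box meshes of Dijkstra, Giannelli and Toshniwal, as well as simplicial and Cartesian Nédélec and Raviart–Thomas elements. Neighbouring elements may differ by any number of levels.

- In two and three dimensions, no grading is needed. The discrete Poincaré inequalities are uniform over all refinements, and Maxwell eigenvalues converge without spurious modes. For degree at least two, multilevel splittings are uniformly stable.
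- In every dimension, the divergence-conforming THB-spline pair for Stokes flow with no-slip conditions is inf-sup stable without grading.
- In dimension $n$, the Poincaré inequality for THB-spline $k$-forms is uniform if and only if $k=0$ or $k\ge n-2$. For $n\ge4$ there are therefore box meshes whose complexes are exact but unstable.

We also show that commuting projections bounded uniformly in $L^2$ do not exist on these meshes, even in two dimensions. The positive results rest instead on a level-by-level construction of discrete potentials.

## 1. Introduction

Finite element exterior calculus [2, 3] discretizes problems in electromagnetism and incompressible flow with subcomplexes of the de Rham complex. Such a subcomplex must have the correct cohomology. It must also be stable, meaning that it satisfies Poincaré inequalities with mesh-independent constants. Both properties are known for conforming simplicial meshes [2, 5] and for tensor-product splines [4].

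For hierarchical splines and their truncated basis [6], research has concentrated on cohomology. Evans et al. [7] found that local refinement can destroy exactness. Sufficient conditions for exactness were given in [7, 8], and an algorithm enforcing them in two dimensions was given in [9]. Dijkstra, Giannelli and Toshniwal [1] proved that refining blocks of $\boldsymbol p+\boldsymbol 1$ elements, where $\boldsymbol p$ is the degree, yields an exact complex in every dimension. They record the stability of these complexes as an open problem [1, Section 6.4]. The existence of bounded commuting projections is listed as open in [9].

Box refinement places no bound on the level difference between neighbouring elements. The convergence theory of adaptive isogeometric methods imposes such a bound through admissibility [10, 11], and the conditions for inf-sup stability suggested by the experiments in [7] also include grading. However, the two-dimensional experiments in [1] show no deterioration on meshes whose admissibility class equals the number of levels.

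The same question arises for finite elements. Several codes allow hanging nodes of arbitrary depth [12, 13]. Yet, as Hiptmair and Zheng point out [14], the usual commuting edge interpolant is unavailable for the full conforming space on a mesh with hanging nodes. We know of no earlier stability theorem for edge elements that is uniform in the depth of the hanging nodes.

### 1.1. Motivation and contributions of this paper

Let $V^k$ be the space of discrete $k$-forms associated with a hierarchy $\Psi$ of refinement domains in $\mathbb R^n$. For $0\le k\le n-1$, let $c_k(\Psi)$ be the smallest constant such that

$$\|v\|\le c_k(\Psi)\,\|dv\|\quad\text{for all }v\in V^k\text{ orthogonal to the closed forms in }V^k, \tag{1.1}$$

where $\|\cdot\|$ is the $L^2$ norm. For THB-splines on box meshes we prove that

$$\sup_\Psi c_k(\Psi)<\infty\quad\Longleftrightarrow\quad k=0\ \text{ or }\ k\ge n-2. \tag{1.2}$$

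**Result 1: Stability without grading.** The positive half of (1.2) covers the whole complex when $n\le3$. It also holds for simplicial finite elements on any Lipschitz polyhedron. It follows from Theorem 4.1, which converts a continuous potential into a discrete one. The same construction gives spectral convergence, Stokes inf-sup stability and stable multilevel splittings.

**Result 2: Obstructions.** For $1\le k\le n-3$, we construct box meshes with $L$ levels on which $c_k$ grows at least like $L^{1/2}$, and exponentially in $L$ if $k<n-3$. For every $n\ge2$, a similar mesh forces the $L^2$ norm of any commuting projection to grow with $L$. Result 1 therefore cannot be proved with $L^2$-bounded commuting projections.

Several ingredients have precedents. Edge integrals of an $H^1$ field can be controlled when its curl is polynomial; this goes back to [15, 16], and Lemma 4.2 is a version of that fact. Hierarchical quasi-interpolants that take their data from unrefined elements appear, for scalar functions, in [17, 18]. Stability was recently derived from explicit discrete potentials for sparse grids in [19]. The new step here is to match, at each level, the exterior derivative and the face integrals of a potential *only on the unrefined region*. Every face integral that is needed can then be estimated from its coarse side.

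### 1.2. Outline of the paper

Section 2 defines the spaces, and Section 3 constructs homotopy operators that act cell by cell. Section 4 proves the main theorem. Section 5 gives its applications, and Section 6 contains the counterexamples.

## 2. Hierarchical de Rham complexes

### 2.1. Differential forms

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected Lipschitz polyhedron. We write $\|\cdot\|_D$ for the $L^2(D)$ norm, $\|\cdot\|_j$ for the $H^j(\Omega)$ norm and $|\cdot|_{s,D}$ for the Sobolev–Slobodeckij seminorm. Two kinds of boundary conditions are treated together.

- In the *natural* case, $\mathcal H^k$ consists of the $k$-forms $v\in L^2$ with $dv\in L^2$, and $H^j_*:=H^j(\Omega)$.
- In the *essential* case, $\mathcal H^k$ is the subspace of those forms with vanishing trace, and $H^j_*:=H^j_0(\Omega)$.

Sobolev spaces of forms are understood componentwise. A form is called *regular* if it belongs to $H^1_*$ and is continuous on $\overline\Omega$.

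**Lemma 2.1** (Costabel and McIntosh [20, Section 4]). *On a bounded Lipschitz domain $D$ there are linear operators $\mathcal R$ and $\mathcal S$, with $\mathcal R$ lowering the form degree by one, such that*

$$v=d\mathcal Rv+\mathcal Rdv+\mathcal Sv .$$

*The operator $\mathcal R$ is bounded from $H^s$ to $H^{s+1}$ for $s\ge0$, and from $L^r$ to $W^{1,r}$ for $1<r<\infty$. The operator $\mathcal S$ is continuous from $L^2$ to $C^\infty(\overline D)$. A second pair of operators has the same properties on forms on $\mathbb R^n$ supported in $\overline D$.*

**Corollary 2.2.** *Every $g\in d\mathcal H^k$ has a potential $A\in H^1_*$ with $dA=g$ and $\|A\|_1\le C_\Omega\|g\|$, such that $A$ is regular whenever $g$ is bounded.*

*Proof.* The range of $d$ is closed, so $g=dv$ with $\|v\|\le C\|g\|$. Take $A=\mathcal Rg+\mathcal Sv$. In the essential case, extend $v$ by zero and use the second pair of operators. If $g$ is bounded, then $A\in W^{1,r}$ for $r>n$, so $A$ is continuous. ∎

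### 2.2. Levels and domain hierarchies

For each level $\ell\ge1$, let $\mathcal N_\ell$ be a conforming partition of $\overline\Omega$ into closed *cells*, and let $\mathcal M_\ell$ be a conforming subdivision of it into *elements*. Both sequences are nested. Cells and elements are all boxes or all simplices. They are shape regular, with diameters comparable to $h_\ell:=2^{1-\ell}h_1$.

Let $X^k_\ell\subset\mathcal H^k$ consist of forms that are polynomials of bounded degree on each element of $\mathcal M_\ell$, with single-valued traces on all faces. We assume $X_\ell^k\subset X_{\ell+1}^k$ and $dX_\ell^k\subset X_\ell^{k+1}$. The subspace of forms vanishing outside a set $D$ is denoted by $X_\ell^k(D)$.

**Definition 2.3.** A domain hierarchy $\Psi$ is a sequence $\overline\Omega=\Omega_1\supseteq\dots\supseteq\Omega_L\supseteq\Omega_{L+1}=\emptyset$ in which $\Omega_{\ell+1}$ is a union of cells of $\mathcal N_\ell$. Its hierarchical spaces are

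$$V^k:=\sum_{\ell=1}^L X^k_\ell(\Omega_\ell).$$

No separation between the boundaries of the $\Omega_\ell$ is required. For instance, $\Omega_2=\dots=\Omega_L$ is allowed.

The *unrefined region* $C_\ell$ is the union of the cells of $\mathcal N_\ell$ not contained in $\Omega_{\ell+1}$. Thus $C_1\subseteq\dots\subseteq C_L=\overline\Omega$. Equality of forms on a union of cells refers to the interiors of those cells. The definition gives two facts:

- a form in $X^k_\ell$, $\ell\ge2$, belongs to $X^k_\ell(\Omega_\ell)$ if and only if it vanishes on $C_{\ell-1}$;
- every form in $V^k$ coincides on $C_\ell$ with a form in $X^k_\ell$.

We write $a\lesssim b$ for $a\le Cb$. The constant may depend on $\Omega$, the degrees, the number of elements per cell, and the shape regularity and quasi-uniformity of the uniform levels. **It never depends on $h_1$, $L$ or $\Psi$.**

### 2.3. THB-splines and finite elements

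We consider two families.

**Family S (splines).** Let $\Omega=(0,1)^n$. In direction $i$, take a degree $p^i\ge1$ and an open knot sequence with quasi-uniform breakpoints and interior multiplicity $1\le m^i\le p^i$. Each level bisects the elements of the previous one. In $X^k_\ell$, the coefficient of $dx^I$ is a tensor-product spline with these interior knots, of degree $p^i-1$ for $i\in I$ and $p^i$ otherwise.

The cells are the $\boldsymbol q$-boxes of [1]. They form a tensor-product partition into blocks of $q^1\times\dots\times q^n$ elements. We assume

$$q^i\ge\lfloor p^i/m^i\rfloor ,\qquad i=1,\dots,n, \tag{2.1}$$

which includes both $\boldsymbol p$-boxes and $(\boldsymbol p+\boldsymbol 1)$-boxes. By local linear independence, $X_\ell^k(\Omega_\ell)$ is spanned by the B-spline forms supported in $\Omega_\ell$. Hence $V^k$ is the THB-spline space [6]. The choice $m^i=p^i$, $q^i=1$ gives the Cartesian Nédélec and Raviart–Thomas elements.

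**Family F (simplicial finite elements).** Here $\mathcal N_\ell=\mathcal M_\ell$ is obtained from a triangulation of $\Omega$ by uniform Freudenthal refinement [21], and $X_\ell^k=\mathcal P_r^-\Lambda^k(\mathcal N_\ell)\cap\mathcal H^k$; see [2].

For finite elements of either shape, $V^k$ is the full conforming space on the mesh with hanging nodes. Indeed, subtract from a conforming form the member of $X_1^k$ with the same degrees of freedom on $C_1$ and zero ones elsewhere. The remainder vanishes on $C_1$, and the procedure can be repeated at levels $2,\dots,L$.

Both families have the following standard single-level properties.

- **(P1)** There is a projection $\pi$ onto $X_1$ that commutes with $d$ and satisfies $\|\pi v\|\lesssim\|v\|$. The inclusion $X_1\subset\mathcal H$ induces an isomorphism in cohomology.
- **(P2)** $\inf_{v\in X_\ell^k}\|A-v\|\lesssim h_\ell\|A\|_1$ for $A\in H^1_*$.
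- **(P3)** If $D$ is a union of cells of $\mathcal N_\ell$ and $v\in X^k_\ell$, there is $\tilde v\in X^k_\ell$ with $\tilde v=v$ on $D$ and $\|\tilde v\|\lesssim\|v\|_D$.

For (P1) and (P2), see [2, 5] and the tensor-product construction in [4]. For (P3), discard the basis functions that vanish on $D$. Each remaining coefficient is controlled by the restriction of $v$ to one element of $D$.

We call the spaces *second order* if also $\inf_{v\in X^k_\ell}\|A-v\|\lesssim h_\ell^2\|A\|_2$ for $A\in H^2_*$. This holds when all $p^i\ge2$, or when $r\ge2$.

## 3. Cell-local homotopy operators

A $k$-cochain of level $\ell$ assigns a number to each oriented $k$-face of $\mathcal N_\ell$. In the essential case it must vanish on faces contained in $\partial\Omega$. Let $|a|$ be the Euclidean norm of a cochain and let $\delta$ be the coboundary operator. Define $(R_\ell v)(e):=\int_ev$, so that $R_\ell d=\delta R_\ell$ by Stokes' theorem.

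**Proposition 3.1.** *For both families there is a linear map $W_\ell$ from $k$-cochains of level $\ell$ to $X^k_\ell$, and there are linear maps $K_{\ell,j}:X_j^k\to X_j^{k-1}$ for $j\in\{\ell,\ell+1\}$, with the following properties. Put $P_\ell:=W_\ell R_\ell$.*

1. *$dW_\ell=W_\ell\delta$, $\;R_\ell W_\ell=\mathrm{Id}$ and $R_\ell K_{\ell,j}=0$.*
2. *$v=P_\ell v+dK_{\ell,j}v+K_{\ell,j}dv$ for $v\in X_j^k$.*
3. *On a cell $Q\in\mathcal N_\ell$, the form $W_\ell a$ depends only on the values of $a$ on faces of $Q$, and $K_{\ell,j}v$ depends only on $v|_Q$.*
4. *$\|W_\ell a\|\lesssim h_\ell^{n/2-k}|a|$ and $\|K_{\ell,j}v\|\lesssim h_\ell\|v\|$.*

We give the proof for splines here. Family F is treated in Appendix A.

*Proof for Family S.* Consider one variable first, and call the endpoints of the level-$\ell$ boxes *vertices*. The open support of a B-spline of degree $p$ contains at most $\lfloor p/m\rfloor\le q$ breakpoints, and hence at most one vertex. If it contains a vertex, assign the B-spline to that vertex. Otherwise the support lies in one box, and we assign the B-spline to an endpoint of that box. The first and last B-splines are assigned to $0$ and $1$.

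Let $N_b$ be the sum of the B-splines assigned to the vertex $b$. These functions are non-negative and sum to one. Each is supported in the boxes adjacent to its vertex and vanishes at all other vertices. Moreover, $|N_b'|\lesssim h_\ell^{-1}$.

For a $0$-cochain set $Wc=\sum_bc(b)N_b$. For a $1$-cochain set $Wc=c([a,b])\,dN_b$ on each box $[a,b]$. This is a spline form, because the restriction of $dN_b$ to $[a,b]$, extended by zero, equals $d\sum_{b'\ge b}N_{b'}$. Let $K$ vanish on $0$-forms, and set

$$K(f\,dx)(x)=\int_a^xf-N_b(x)\int_a^bf,\qquad x\in[a,b].$$

If $F$ is a global primitive of $f$, then $K(f\,dx)=F-PF$, where $P=WR$. Hence $K$ maps level-$j$ splines to level-$j$ splines for $j\ge\ell$. Its output vanishes at all vertices, and $dK+Kd=\mathrm{Id}-P$. The identities $dW=W\delta$ and $RW=\mathrm{Id}$ are immediate.

In $n$ variables, let $W_\ell$ be the tensor product of the univariate maps. For $v=v_1\wedge\dots\wedge v_n$, with $v_i$ a univariate form in $x^i$, set

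$$K_{\ell,j}v=\sum_{i=1}^n(-1)^{\deg v_1+\dots+\deg v_{i-1}}\,Pv_1\wedge\dots\wedge Pv_{i-1}\wedge Kv_i\wedge v_{i+1}\wedge\dots\wedge v_n. \tag{3.1}$$

In $(dK_{\ell,j}+K_{\ell,j}d)v$, the $i$-th summand contributes

$$Pv_1\wedge\dots\wedge Pv_{i-1}\wedge(v_i-Pv_i)\wedge v_{i+1}\wedge\dots\wedge v_n .$$

These terms telescope, which proves property 2. Every face integral of (3.1) is zero because $Kv_i$ vanishes at the vertices. The other identities in property 1 follow from the univariate ones.

The formulas act box by box and preserve essential boundary conditions. On a box $Q$ they give

$$\sup_Q|W_\ell a|\lesssim h_\ell^{-k}\max_{e\subset Q}|a(e)|,\qquad \sup_Q|K_{\ell,j}v|\lesssim h_\ell\sup_Q|v|. \tag{3.2}$$

Together with inverse inequalities, this proves properties 3 and 4. ∎

## 4. Stable discrete potentials without grading

The main result is the following. It holds for both families and both kinds of boundary conditions.

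**Theorem 4.1.** *Let $\Psi$ be any domain hierarchy, let $0\le k\le n-1$, and let $A$ be a regular $k$-form with $dA\in V^{k+1}$. There are forms $u_\ell\in X^k_\ell(\Omega_\ell)$ such that $u=\sum_{\ell=1}^Lu_\ell\in V^k$ satisfies $du=dA$. If $k=0$ or $k\ge n-2$, then*

$$\|u-A\|\lesssim h_1\|A\|_1. \tag{4.1}$$

*If, in addition, the spaces are second order, then*

$$h_1^{-2}\|u_1-A\|^2+\sum_{\ell=2}^Lh_\ell^{-2}\|u_\ell\|^2\lesssim\|A\|_1^2. \tag{4.2}$$

The proof needs two estimates, neither of which involves the hierarchy. The restriction on $k$ enters only through the first.

### 4.1. Face integrals and approximation errors

**Lemma 4.2.** *Let $\tau\in\mathcal M_\ell$. Let $E\in H^1(\tau)$ be a $k$-form that is continuous on $\tau$, with $dE$ a polynomial of bounded degree. Then $\int_{\partial F}E=\int_FdE$ for every $(k+1)$-face $F$ of $\tau$, and $h_\ell\|dE\|_\tau\lesssim\|E\|_\tau$. If $k=0$ or $k\ge n-2$, then every $k$-face $e$ of $\tau$ satisfies*

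$$h_\ell^{n/2-k}\Big|\int_eE\Big|\lesssim\|E\|_\tau+h_\ell^{3/4}|E|_{3/4,\tau}. \tag{4.3}$$

*Proof.* By scaling, we may take $\tau$ to be the reference cube or simplex. Dilation about an interior point, followed by mollification, gives smooth forms that converge to $E$ uniformly and in $H^1(\tau)$. Their exterior derivatives converge uniformly to $dE$. This proves the Stokes formula.

Since $dE$ lies in a fixed finite-dimensional space,

$$\|dE\|_{L^\infty(\tau)}\lesssim\|dE\|_{H^{-1}(\tau)}\lesssim\|E\|_\tau. \tag{4.4}$$

For a smooth form $G$, Lemma 2.1 on $\tau$ gives

$$\int_eG=\int_{\partial e}\mathcal RG+\int_e\mathcal RdG+\int_e\mathcal SG .$$

The last two terms are bounded by $C(\|dG\|_{L^\infty(\tau)}+\|G\|_\tau)$. The first term is absent when $k=0$. When $k\ge n-2$, the faces in $\partial e$ have codimension at most three. Since $7/4>3/2$, the trace theorem bounds the first term by

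$$C\|\mathcal RG\|_{H^{7/4}(\tau)}\lesssim\|G\|_{H^{3/4}(\tau)}.$$

Let $G$ run through the smooth approximations of $E$, and then use (4.4). ∎

**Lemma 4.3.** *Let $A\in H^1_*$, let $A^0_\ell$ be its $L^2$ projection onto $X_\ell^k$, and define*

$$E_\ell:=A-A_\ell^0,\qquad \varepsilon_\ell^2:=\|E_\ell\|^2+h_\ell^{3/2}\sum_{\tau\in\mathcal M_\ell}|E_\ell|^2_{3/4,\tau}.$$

*Then $\varepsilon_\ell\lesssim h_\ell\|A\|_1$. For second-order spaces, $\sum_\ell h_\ell^{-2}\varepsilon_\ell^2\lesssim\|A\|_1^2$.*

*Proof.* Extend $A$ boundedly to $H^1(\mathbb R^n)$ and put $h=h_\ell$. Split $A=A'+A''$ into the parts with frequencies $|\xi|\le1/h$ and $|\xi|>1/h$. On an element $\tau$, the Bramble–Hilbert lemma gives an affine form $g$ with

$$\|A'-g\|_\tau+h^{3/4}|A'-g|_{3/4,\tau}\lesssim h^2|A'|_{2,\tau}.$$

Write $E_\ell=A''+(A'-g)+(g-A^0_\ell)$ and apply an inverse inequality to the last term. This yields

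$$h^{3/4}|E_\ell|_{3/4,\tau}\lesssim\|E_\ell\|_\tau+h^2|A'|_{2,\tau}+\|A''\|_\tau+h^{3/4}|A''|_{3/4,\tau}.$$

The squared Slobodeckij seminorms on the elements sum to at most the squared seminorm on $\mathbb R^n$. Therefore

$$h_\ell^{-2}\varepsilon_\ell^2\lesssim h_\ell^{-2}\|E_\ell\|^2+\int_{\mathbb R^n}\min\big\{(h_\ell|\xi|)^2,(h_\ell|\xi|)^{-1/2}\big\}\,|\xi|^2|\widehat A(\xi)|^2\,d\xi .$$

The minimum has a bounded sum over $\ell$, uniformly in $\xi$. The first claim now follows from (P2).

For second-order spaces,

$$\|E_\ell\|\lesssim\inf_{G\in H^2_*}\big(\|A-G\|+h_\ell^2\|G\|_2\big).$$

The right-hand side is the $K$-functional of the pair $(L^2,H^2_*)$ at $h_\ell^2$. Since $(L^2,H_*^2)_{1/2,2}=H^1_*$ on Lipschitz domains [22, Appendix B], we get $\sum_\ell h_\ell^{-2}\|E_\ell\|^2\lesssim\|A\|_1^2$. ∎

### 4.2. The level-by-level construction

We first correct $A^0_\ell$ so that it has the same derivative and the same face integrals as $A$ on the unrefined region.

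**Lemma 4.4.** *Let $A$ be as in Theorem 4.1. For $1\le\ell\le L$ there is $A_\ell\in X_\ell^k$ such that, for every cell $Q\in\mathcal N_\ell$ contained in $C_\ell$,*

$$dA_\ell=dA\ \text{ on }Q,\qquad\int_eA_\ell=\int_eA\ \text{ for all }k\text{-faces }e\text{ of }Q. \tag{4.5}$$

*If $k=0$ or $k\ge n-2$, then $\|A_\ell-A\|\lesssim\varepsilon_\ell$.*

*Proof.* Because $dA\in V^{k+1}$, the form $dE_\ell$ coincides on $C_\ell$ with a member of $X_\ell^{k+1}$. Hence Lemma 4.2 applies to $E_\ell$ on every element contained in $C_\ell$. By (P3) there is $b_\ell\in X^{k+1}_\ell$ with

$$b_\ell=dE_\ell\ \text{ on }C_\ell,\qquad\|b_\ell\|\lesssim\|dE_\ell\|_{C_\ell}\lesssim h_\ell^{-1}\|E_\ell\|.$$

Define a cochain by $a_\ell(e)=\int_eE_\ell$ if $e$ is a face of a cell in $C_\ell$, and $a_\ell(e)=0$ otherwise. In the essential case it vanishes on boundary faces. Set

$$A_\ell:=A_\ell^0+W_\ell a_\ell+K_{\ell,\ell}b_\ell. \tag{4.6}$$

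Property 1 of Proposition 3.1 gives $R_\ell A_\ell=R_\ell A^0_\ell+a_\ell$. This is the second identity in (4.5).

Let $Q\subset C_\ell$ be a cell. Summing the Stokes formula of Lemma 4.2 over element faces shows that $\delta a_\ell=R_\ell b_\ell$ on the faces of $Q$. By locality, $dW_\ell a_\ell=P_\ell b_\ell$ on $Q$. Also $db_\ell=0$ on $Q$, so $K_{\ell,\ell}db_\ell=0$ on $Q$. Property 2 now gives

$$dA_\ell=dA^0_\ell+P_\ell b_\ell+dK_{\ell,\ell}b_\ell=dA_\ell^0+b_\ell=dA\quad\text{on }Q.$$

Finally, every face on which $a_\ell\neq0$ is a union of boundedly many faces of elements in $C_\ell$. For the stated values of $k$, (4.3) therefore gives $h_\ell^{n/2-k}|a_\ell|\lesssim\varepsilon_\ell$. The bound on $A_\ell-A$ follows from (4.6) and property 4. ∎

The differences $A_\ell-A_{\ell-1}$ need not vanish on $C_{\ell-1}$. However, they are closed there and have zero face integrals there, which is what the homotopy operator requires.

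*Proof of Theorem 4.1.* Put $u_1=A_1$. For $\ell\ge2$ put $w_\ell=A_\ell-A_{\ell-1}\in X_\ell^k$ and

$$u_\ell:=P_{\ell-1}w_\ell+K_{\ell-1,\ell}\,dw_\ell. \tag{4.7}$$

Property 2, applied to the closed form $dw_\ell$, gives $du_\ell=dw_\ell$. Hence $du=dA_L$. This equals $dA$ by (4.5), because $C_L=\overline\Omega$.

Let $Q\in\mathcal N_{\ell-1}$ be contained in $C_{\ell-1}$. Its children lie in $C_\ell$, and each of its $k$-faces is a union of $k$-faces of its children. By (4.5) at levels $\ell-1$ and $\ell$, we have $dw_\ell=0$ on $Q$ and $R_{\ell-1}w_\ell=0$ on the faces of $Q$. By locality, $u_\ell=0$ on $Q$. Thus $u_\ell\in X_\ell^k(\Omega_\ell)$.

Now let $k=0$ or $k\ge n-2$. Property 4, inverse inequalities and Lemma 4.4 give

$$\|u_1-A\|\lesssim\varepsilon_1,\qquad\|u_\ell\|\lesssim\|w_\ell\|\lesssim\varepsilon_\ell+\varepsilon_{\ell-1}\quad(\ell\ge2).$$

Since $\sum_\ell h_\ell\le2h_1$, Lemma 4.3 yields (4.1) and (4.2). ∎

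## 5. Applications to structure-preserving methods

Let $\mathfrak Z$ and $\mathfrak Z_\Psi$ denote the closed forms in $\mathcal H^k$ and $V^k$. The $L^2$-orthogonal projection onto a closed subspace $Y$ is written $\mathsf P_Y$.

### 5.1. Stability of the complex

**Theorem 5.1.** *For every hierarchy, the inclusion $V\subset\mathcal H$ induces an isomorphism in cohomology. If $k=0$ or $k\ge n-2$, then $c_k(\Psi)\lesssim1$. If $n\le3$, there are commuting projections $\mathcal H^k\to V^k$ that are uniformly bounded in the norm $\|v\|+\|dv\|$.*

For $(\boldsymbol p+\boldsymbol 1)$-boxes, the cohomology statement is [1, Theorem 5.1].

*Proof.* By Corollary 2.2 and Theorem 4.1, a discrete form with a potential in $\mathcal H$ has a potential in $V$. So the induced map is injective. It is surjective by (P1), because $X_1\subset V$.

Let $v\in V^k$ be orthogonal to $\mathfrak Z_\Psi$. The same two results give $u\in V^k$ with $du=dv$ and $\|u\|\lesssim\|dv\|$. Since $u-v\in\mathfrak Z_\Psi$, we have $\|v\|\le\|u\|$. This bounds $c_k$.

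For the last claim we use [3, Theorem 3.7]. It provides commuting projections bounded in the graph norm once the Poincaré inequalities hold in all degrees and $\|z\|\lesssim\|\bar z\|$ for every discrete harmonic form $z$. Here $\bar z$ is the projection of $z$ onto the continuous harmonic forms.

By (P1), the forms $\pi\bar z$, $\bar z$ and $z$ are cohomologous. Hence $z-\pi\bar z$ has a discrete potential and is orthogonal to $z$. It follows that $\|z\|\le\|\pi\bar z\|\lesssim\|\bar z\|$. ∎

For $n\le3$, the stability and error estimates for mixed Hodge–Laplace problems in [3, Theorems 3.8 and 3.9] therefore hold on all these meshes. The case $k=n-1$ bounds from below the inf-sup constant computed in [1, Section 6.4]. This includes the corner-to-corner meshes of that paper, whose admissibility class is unbounded.

### 5.2. Maxwell eigenvalue problem

Consider the eigenvalue problem $(du,dv)=\lambda(u,v)$ for all $v$. Let $\lambda_j$ and $\lambda_{j,\Psi}$ be its positive eigenvalues on $\mathcal H^k$ and $V^k$, in increasing order and with multiplicity. For $k=1$ and $n\le3$ this is the Maxwell problem.

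Put $\mathfrak B=d\mathcal H^k$ and $\mathfrak B_\Psi=dV^k$. For a $(k+1)$-form $g\in L^2$, let $Tg\in\mathcal H^k$ be the potential of $\mathsf P_{\mathfrak B}g$ with least norm. Define $T_\Psi g\in V^k$ in the same way from $\mathsf P_{\mathfrak B_\Psi}g$. The non-zero singular values of these operators are $\lambda_j^{-1/2}$ and $\lambda_{j,\Psi}^{-1/2}$, and their left singular vectors are the eigenforms.

**Theorem 5.2.** *Let $k=0$ or $k\ge n-2$. Then $\sup_\Psi\|T-T_\Psi\|_{L^2\to L^2}\to0$ as $h_1\to0$. In particular, $\lambda_{j,\Psi}\to\lambda_j$ for every $j$, and the corresponding eigenspaces converge, uniformly over all hierarchies.*

*Proof.* If $A$ is the potential of $g\in\mathfrak B$ from Corollary 2.2, then $Tg=A-\mathsf P_{\mathfrak Z}A$. So $T$ is compact by Rellich's theorem. By (P1) and (P2), $\pi\to\mathrm{Id}$ strongly as $h_1\to0$, and hence uniformly on compact subsets of $L^2$.

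For $g\in\mathfrak B_\Psi$, take $u$ from Theorem 4.1. Then $T_\Psi g=u-\mathsf P_{\mathfrak Z_\Psi}u$. Since $\pi\mathfrak Z\subset\mathfrak Z_\Psi\subset\mathfrak Z$,

$$\|(T_\Psi-T)g\|\le\|u-A\|+\|(\mathsf P_{\mathfrak Z}-\mathsf P_{\mathfrak Z_\Psi})A\|\le Ch_1\|g\|+\|(\mathrm{Id}-\pi)\mathsf P_{\mathfrak Z}A\|.$$

For $\|g\|\le1$, the forms $\mathsf P_{\mathfrak Z}A$ lie in a fixed compact set. Thus $(T-T_\Psi)\mathsf P_{\mathfrak B_\Psi}\to0$ uniformly in $\Psi$.

The remaining part of $T-T_\Psi$ is $T(\mathrm{Id}-\mathsf P_{\mathfrak B_\Psi})$. The range of $T^*$ lies in $\mathfrak B$, and $\pi\mathfrak B\subset\mathfrak B_\Psi$. Taking adjoints, the norm of this part is at most $\|(\mathrm{Id}-\pi)T^*\|$. This tends to zero because $T^*$ is compact. ∎

**Remark 5.3.** The proofs of Theorems 5.1 and 5.2 remain valid for any fixed equivalent inner products on the $L^2$ spaces. They therefore cover bounded, uniformly positive definite material tensors. By pullback, they also cover bi-Lipschitz geometry maps.

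### 5.3. Stokes inf-sup condition

We need the following classical strengthened Cauchy–Schwarz estimate.

**Lemma 5.4.** *Let $D$ be $d$ or $\nabla$. Let $w_\ell$ be piecewise polynomial of bounded degree on $\mathcal M_\ell$, with $Dw_\ell\in L^2(\Omega)$. Then $\|\sum_\ell Dw_\ell\|^2\lesssim\sum_\ell h_\ell^{-2}\|w_\ell\|^2$.*

*Proof.* For $j\ge\ell$, integrate by parts on $\tau\in\mathcal M_\ell$ and use inverse trace inequalities:

$$|(Dw_\ell,Dw_j)_\tau|\lesssim\big(h_\ell^{-2}+h_\ell^{-3/2}h_j^{-1/2}\big)\|w_\ell\|_\tau\|w_j\|_\tau\lesssim2^{-(j-\ell)/2}\,\frac{\|w_\ell\|_\tau}{h_\ell}\,\frac{\|w_j\|_\tau}{h_j}.$$

Sum over $\tau$, $\ell$ and $j$. ∎

Consider Family S with essential boundary conditions and $m^i\le p^i-1$, so that all coefficient functions are continuous. Identify $(n-1)$-forms with vector fields and $n$-forms with functions. Let $\Sigma$ be the union of the $(n-2)$-faces of the cube $\Omega$, and define

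$$U:=V^{n-1}\cap H^1_0(\Omega)^n,\qquad Y:=\Big\{f\in V^n: f|_\Sigma=0,\ \int_\Omega f=0\Big\}.$$

This is the hierarchical version of the no-slip pair in [23]. The constraint on $\Sigma$ is necessary. There, each derivative $\partial_iu_i$ is tangential to a boundary facet, so $\operatorname{div}U\subset Y$.

**Theorem 5.5.** *In every dimension and for every hierarchy, each $f\in Y$ equals $\operatorname{div}u$ for some $u\in U$ with $\|u\|_1\lesssim\|f\|$. Hence $(U,Y)$ is uniformly inf-sup stable, and its discrete Stokes velocities are pointwise divergence free.*

*Proof.* Put $U_\ell=X_\ell^{n-1}\cap H_0^1(\Omega)^n$ and $Y_\ell=\{g\in X^n_\ell:g|_\Sigma=0\}$. Then $\operatorname{div}U_\ell\subset Y_\ell$. Call a univariate factor of a B-spline an *end factor* if it is non-zero at $0$ or $1$. The space $Y_\ell$ is spanned by the B-splines with at most one end factor. We adapt the construction of Section 4 in three places.

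*The map $W_\ell$.* In Section 3, assign the first two B-splines to $0$ and the last two to $1$. This is allowed, because their supports have one element if $m\ge2$, and at most $2\le q$ elements if $m=1$. All $N_b'$ then vanish at $0$ and $1$. Consequently, $W_\ell$ maps $(n-1)$-cochains into $U_\ell$.

*The map $K_{\ell,j}$.* Split the B-spline expansion of $g\in Y_j$ as $g=g_1+\dots+g_n$. Here $g_i$ contains the B-splines with an end factor in direction $i$, and those with no end factor go into $g_1$. This splitting is bounded in $L^2$. By local linear independence, it acts box by box.

Let $K^{(i)}$ be the operator (3.1) with direction $i$ placed first, and put $\widetilde Kg=\sum_iK^{(i)}g_i$. Each univariate factor in $K^{(i)}g_i$ is an output of $K$, an output of $P$ on a $1$-form, or a B-spline that is not an end factor. All of these vanish at $0$ and $1$. So $\widetilde K$ maps $Y_j$ into $U_j$. It satisfies $d\widetilde Kg=g-P_\ell g$ and $R_\ell\widetilde K=0$, and it has the locality and the bound of $K_{\ell,j}$.

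*The forms $A_\ell^0$ and $b_\ell$.* Let $A\in H_0^1$ be a regular potential of $f$ from Corollary 2.2. Take $A_\ell^0$ to be its $L^2$ projection onto $U_\ell$. The components of $U_\ell$ are full tensor-product spline spaces with zero boundary values and degree at least one. So they approximate $H^2_0$ to second order, and Lemma 4.3 still applies.

Construct $b_\ell$ as in the proof of (P3). We claim that $b_\ell\in Y_\ell$. An end factor is supported on a single boundary interval. Hence, if a B-spline with two end factors is non-zero on an element of $C_\ell$, that element has a corresponding $(n-2)$-face in $\Sigma$. The function $f-\operatorname{div}A^0_\ell$ vanishes on this face. By local linear independence on the face, the coefficient of the B-spline is zero.

For $k=n-1$, formulas (4.6) and (4.7) apply the homotopy only to $b_\ell$ and $dw_\ell$. Using $\widetilde K$ in them gives $A_\ell\in U_\ell$, hence $dw_\ell\in Y_\ell$, and then $u_\ell\in U_\ell$. The proof of Theorem 4.1 is otherwise unchanged. It yields $u\in U$ with $\operatorname{div}u=f$ and the bound (4.2).

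By Lemma 5.4, $\|\nabla(u-u_1)\|\lesssim\|A\|_1$. Let $\bar A$ be the elementwise mean of $A$ on $\mathcal M_1$. An inverse inequality gives $\|\nabla u_1\|\lesssim h_1^{-1}\|u_1-\bar A\|\lesssim\|A\|_1$. Thus $\|u\|_1\lesssim\|f\|$. ∎

### 5.4. Multilevel splittings

**Corollary 5.6.** *Let $n\le3$ and $0\le k\le n-1$, and let the spaces be second order. For $v\in V^k$, the quantity $\|v\|^2+\|dv\|^2$ is uniformly equivalent to*

$$\inf\Big\{\|v_1\|^2+\|dv_1\|^2+\sum_{\ell=2}^Lh_\ell^{-2}\big(\|u_\ell\|^2+\|\phi_\ell\|^2\big)\Big\}.$$

*The infimum is over all splittings $v=v_1+\sum_{\ell\ge2}(u_\ell+d\phi_\ell)$ with $v_1\in X^k_1$, $u_\ell\in X_\ell^k(\Omega_\ell)$ and $\phi_\ell\in X_\ell^{k-1}(\Omega_\ell)$.*

*Proof.* Lemma 5.4 and the Cauchy–Schwarz inequality bound $\|v\|^2+\|dv\|^2$ by a multiple of the infimum.

Conversely, apply Theorem 4.1 to the potential of $dv$ from Corollary 2.2, obtaining $u=\sum_\ell u_\ell$. The form $z=v-u$ is closed. By (P1), $z-\pi z$ is exact, and its norm is at most $C(\|v\|+\|dv\|)$. A second application, in degree $k-1$, gives $z-\pi z=\sum_\ell d\phi_\ell$. For $k=0$ this difference is zero.

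Take $v_1=u_1+\pi z+d\phi_1$. The terms with $\ell\ge2$ are bounded by (4.2). The terms in $v_1$ are then bounded by the triangle inequality and Lemma 5.4. ∎

This equivalence says that the additive version of Hiptmair's multilevel preconditioner [24], with an exact solve on level 1, has a condition number bounded independently of the hierarchy.

## 6. Obstructions on ungraded meshes

We work with Family S, for any degrees and multiplicities, any $\boldsymbol q$ satisfying (2.1), and either kind of boundary condition. Level 1 is uniform, with four boxes in each direction. Define

$$\sigma_L(0):=L^{1/2},\qquad\sigma_L(\mu):=2^{\mu L/2}\quad(\mu>0).$$

**Theorem 6.1.** *The following hold for all sufficiently large $L$.*

*(a) If $1\le k\le n-3$, there is a hierarchy with $L$ levels for which $c_k(\Psi)\gtrsim\sigma_L(n-k-3)$.*

*(b) If $n\ge2$, there is a hierarchy with $L$ levels for which every commuting projection $\Pi:\mathcal H\to V$ satisfies $\sup_{v\in\mathcal H^1}\|\Pi v\|/\|v\|\gtrsim\sigma_L(n-2)$.*

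Together with Theorem 5.1, part (a) proves (1.2). Since $\lambda_{1,\Psi}=c_k(\Psi)^{-2}$, it also produces a spurious positive eigenvalue that tends to zero.

Both parts use two unrefined regions that touch along a set of low dimension. Conformity couples a discrete form across this set. Refinement nearby makes the coupling inexpensive to circumvent.

### 6.1. The mesh and a circulation functional

Fix $1\le k\le n-1$, put $\nu=n-k+1\ge2$, and write $x=(y,y')\in\mathbb R^\nu\times\mathbb R^{k-1}$. Let

$$o=(\tfrac12,\dots,\tfrac12)\in\mathbb R^\nu,\qquad\rho=|y-o|,\qquad Q_\pm=o\pm[0,\tfrac14]^\nu,\qquad J=(\tfrac14,\tfrac34)^{k-1}.$$

The unrefined region is the following union of level-1 boxes:

$$C=\{x\in\overline\Omega:\ y\in Q_+\cup Q_-\ \text{ or }\ y'\notin J\}.$$

For $k=1$ there is no variable $y'$, and $C=Q_+\cup Q_-$. Set $\Omega_2=\dots=\Omega_L=\overline{\Omega\setminus C}$.

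Let $y_\pm$ be the centres of $Q_\pm$. Fix a polygonal path $\gamma$ from $y_+$ to $y_-$ in $(\frac14,\frac34)^\nu$ along which $\rho>1/8$. For $t\in\mathbb R^\nu$ with $|t|<1/32$, close the path $\gamma+t$ with the segments from $y_-+t$ to $o$ and from $o$ to $y_++t$. Let $D_t$ be the cone over this loop with apex $o$, regarded as a polyhedral $2$-chain. With $J'=[\frac18,\frac78]^{k-1}$, define

$$\Lambda(v):=\text{the average over }|t|<\tfrac1{32}\text{ of }\int_{\partial(D_t\times J')}v .$$

**Lemma 6.2.** *The functional $\Lambda$ vanishes on the closed forms in $V^k$, and $|\Lambda(v)|\lesssim\|v\|$ for all $v\in V^k$.*

*Proof.* Forms in $V^k$ have single-valued traces, so Stokes' theorem holds on polyhedral chains. This gives the first claim.

Apart from the piece $(\gamma+t)\times J'$, the chain $\partial(D_t\times J')$ lies in $C$ and has bounded mass. On $C$, the form $v$ is a level-1 spline, so its maximum there is at most a constant times $\|v\|$. By Fubini's theorem, the average of the integrals over $(\gamma+t)\times J'$ is at most a constant times $\|v\|_{L^1(\Omega)}$. ∎

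### 6.2. Almost closed forms

Choose a smooth function $g:\mathbb R\to[0,1]$ that equals $1$ on $[1,\infty)$ and $0$ on $(-\infty,-1]$. Choose $\zeta\in C_c^\infty((0,1)^\nu)$ equal to $1$ on $[\frac14,\frac34]^\nu$. Define

$$\varphi(y)=\zeta(y)\,g\Big(\rho^{-1}\sum_{i=1}^\nu\big(y_i-\tfrac12\big)\Big).$$

Away from $o$, this function is smooth, equals $1$ on $Q_+$ and $0$ on $Q_-$, and satisfies $|d\varphi|\lesssim1/\rho$.

Let $\epsilon\simeq2^{-L}$ be the diameter of a level-$L$ box in the variables $y$, and assume $\epsilon\le1/64$. Let $\chi$ be a smooth radial function that equals $0$ for $\rho\le\epsilon$ and $1$ for $\rho\ge1/16$. We use the two cut-offs familiar from capacity estimates and from the analysis of conical singularities [25]:

- the *logarithmic* cut-off, with $|d\chi|\lesssim1/(L\rho)$;
- the *short* cut-off, with $\chi=1$ for $\rho\ge2\epsilon$ and $|d\chi|\lesssim1/\epsilon$.

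Let $P$ be the operator $P_L$ in the variables $y$. It applies to smooth forms and commutes with $d$. By (3.2), it is bounded in the maximum norm on each box.

**Lemma 6.3.** *Let $a\in\{1,2\}$ and $\nu\ge2a$. Take the logarithmic cut-off if $\nu=2a$, and the short cut-off otherwise. If a smooth form $\omega$ satisfies $|\omega|\lesssim|d\chi|\,\rho^{1-a}$, then $\|P\omega\|\lesssim1/\sigma_L(\nu-2a)$.*

*Proof.* In the first case, $|\omega|\lesssim L^{-1}(\rho+\epsilon)^{-a}$. The function $\rho+\epsilon$ varies by a factor of at most two on each box, so $P\omega$ obeys the same bound. Integration gives $\|P\omega\|^2\lesssim L^{-2}\log(1/\epsilon)\lesssim L^{-1}$.

In the second case, $|P\omega|\lesssim\epsilon^{-a}$, and $P\omega$ is supported in $\rho\le3\epsilon$. Hence $\|P\omega\|^2\lesssim\epsilon^{\nu-2a}$. ∎

*Proof of Theorem 6.1.* Put $\alpha=P(\chi\,d\varphi)$ and $\psi=P(\chi\varphi)$. Both satisfy essential boundary conditions, and $\alpha$ vanishes on $Q_\pm$.

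On every level-$L$ box that meets $\gamma+t$ we have $\chi=1$, and hence $\alpha=d\psi$. Moreover, $\psi(y_++t)=1$ and $\psi(y_-+t)=0$. Therefore $\int_{\gamma+t}\alpha=-1$.

Let $\omega_0$ be a level-1 spline $(k-1)$-form in $y'$ with integral one and support in $\overline J$. One is obtained by applying $W_1$ to the unit cochain of a box in $\overline J$. For $k=1$, take $\omega_0=1$. The form $u=\alpha\wedge\omega_0$ belongs to $X^k_L$ and vanishes on $C$. Hence $u\in V^k$ and $|\Lambda(u)|=1$.

(a) Here $\nu\ge4$. Since $du=P(d\chi\wedge d\varphi)\wedge\omega_0$, Lemma 6.3 with $a=2$ gives

$$\|du\|\lesssim1/\sigma_L(n-k-3).$$

Put $v=u-\mathsf P_{\mathfrak Z_\Psi}u$. Then $dv=du$, and Lemma 6.2 gives $\|v\|\gtrsim|\Lambda(v)|=1$. The claim follows from (1.1).

(b) Take $k=1$, so that $\nu=n$ and $u=\alpha$. We have $d\psi=\alpha+\beta$, where $\beta=P(\varphi\,d\chi)$. Lemma 6.3 with $a=1$ gives $\|\beta\|\lesssim1/\sigma_L(n-2)$.

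The form $\alpha+\Pi\beta=\Pi d\psi=d\Pi\psi$ is closed and belongs to $V^1$. By Lemma 6.2,

$$\|\Pi\beta\|\gtrsim|\Lambda(\Pi\beta)|=|\Lambda(\alpha)|=1.$$

This proves the claim. ∎

## 7. Conclusions

We have determined, for every dimension and form degree, whether the THB-spline de Rham complex is stable under unrestricted box refinement.

- In two and three dimensions it is stable and spectrally correct. The same holds for Nédélec and Raviart–Thomas elements with hanging nodes of arbitrary depth. Refinement and coarsening therefore need no balancing step to preserve these properties.
- The divergence-conforming THB-spline Stokes pair is uniformly inf-sup stable in every dimension.
- From dimension four onwards, stability fails exactly in the degrees $1\le k\le n-3$. Commuting projections bounded uniformly in $L^2$ fail to exist already in dimension two.

Several questions remain. Our constants depend on the polynomial degree, and Corollary 5.6 is proved only for degree at least two. We have not shown that the growth rates in Theorem 6.1 are sharp. Finally, the proof uses the box structure, so it does not cover all the exact hierarchical meshes of [7–9].

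## Appendix A. Proof of Proposition 3.1 for Family F

Let $W_\ell$ be the Whitney map, which has the required properties [2]. We build $K_{\ell,j}$ face by face, in the manner of finite element systems [26].

For a face $F$ of $\mathcal N_\ell$, let $X(F)$ be the complex of traces on $F$ of level-$j$ finite element forms, without boundary conditions. We construct operators $K_F$ on $X(F)$ by induction on $\dim F$. They will commute with traces, have outputs with zero integrals over the faces of $F$, and satisfy $dK_F+K_Fd=\mathrm{Id}-P_\ell$. For a vertex, take $K_F=0$.

Suppose that the operators have been constructed on all proper faces $G$ of $F$. For $v\in X(F)$, the forms $K_G(\operatorname{tr}_Gv)$ fit together on $\partial F$. Extend them to a form $K'v\in X(F)$ by setting the degrees of freedom not attached to $\partial F$ to zero. Define

$$\Theta:=\mathrm{Id}-P_\ell-dK'-K'd .$$

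This map commutes with $d$. By the induction hypothesis, $\Theta v$ has zero trace on $\partial F$. If $v$ has top degree, then $K'v=0$, so $\Theta v=v-P_\ell v$ has zero integral.

The subcomplex of $X(F)$ with zero boundary trace, and with zero integral in top degree, is exact because $F$ is a triangulated ball [2, 5]. It therefore has a linear contraction $\kappa$, with $d\kappa+\kappa d=\mathrm{Id}$. Set $K_F=K'+\kappa\Theta$. Then

$$dK_F+K_Fd=dK'+K'd+\Theta=\mathrm{Id}-P_\ell .$$

The form $K_Fv$ has the same boundary trace as $K'v$, and its degree is less than $\dim F$. So its face integrals vanish by the induction hypothesis. This completes the induction.

The operators on the $n$-simplices define $K_{\ell,j}$. It is cell-local and preserves zero boundary traces. Up to affine equivalence, only finitely many subdivided faces occur, so $\kappa$ can be pulled back from a finite list of reference operators. Scaling then gives $\|K_{\ell,j}v\|\lesssim h_\ell\|v\|$. ∎
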